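\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\SL{\operatorname{SL}}
\def\Nm{\operatorname{Nm}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\def\eps{\varepsilon}

\begin{document}

\title[Nelson's formula by Poisson summation]
{An elementary proof of Nelson's formula for modular forms on Shimura curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

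\begin{abstract}
Nelson expressed the values of a newform on a Shimura curve as a rapidly
convergent series in its Hecke eigenvalues. We give a short classical proof
of his formula, for every even weight $k\geq 2$, every discriminant and every
squarefree level. The analytic tools are Poisson summation, Stokes' theorem
and the mean value property. We use neither Watson's explicit Shimizu
correspondence nor the continuation of Eisenstein series.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Recovering a form from its eigenvalues}
Let $f_B$ be a holomorphic newform on the Shimura curve defined by an Eichler
order of squarefree level in an indefinite quaternion algebra $B$ over $\Q$.
Its Hecke eigenvalues determine it up to a scalar, and away from the level
and discriminant they are the Fourier coefficients of a classical newform
$f$. When $B$ is a division algebra the curve has no cusp, so no
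$q$-expansion converts these eigenvalues into values. Nelson
\cite[Thm.~3.1]{Nelson} found a substitute: a series for
$\overline{f_B(z_1)}f_B(z_2)$ built from the coefficients of $f$ and
$K$-Bessel functions. He used the case of weight two to compute Heegner
points.

\subsection{The role of the theta correspondence}
The proof in \cite{Nelson} identifies each side of the formula with the inner
product $\langle f,\theta\rangle$ of $f$ against a theta function.
\begin{enumerate}
\item[(I)] For the product of values, it quotes Watson's explicit form
\cite[Thm.~1]{Watson} of the Shimizu correspondence and translates it into
classical terms. Watson's treatment involves the adelic Weil representation,
Tamagawa measures, and local Hecke algebras and Whittaker functions,
including those at the ramified places.
\item[(II)] For the series, it uses the continuation, functional equation and
growth of the real-analytic Eisenstein series, a contour shift, and a
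Mellin--Barnes integral. The expansions of $\theta$ at the cusps again come
from the adelic Weil representation.
\end{enumerate}

\subsection{Summary of results}
We prove the formula in full (Theorem \ref{thm:main}). We keep the function
$\theta$, but need none of the machinery just listed. The proof consists of
four short calculations on the upper half-plane.
\begin{itemize}
\item The two generators of $\SL_2(\Z)$ permute an explicit finite set of
theta series. This gives the modularity of $\theta$ and all its cusp
expansions at once.
\item The derivative of the inversion formula for a binary Gaussian sum
unfolds $\langle f,\theta\rangle$ directly into Nelson's series.
\item One integration by parts shows that the series is antiholomorphic in
$z_1$, up to a power of $\Im z_1$.
\item The mean value property evaluates the integral of $\theta$ against a
holomorphic cusp form, including the constant.
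\end{itemize}
The third calculation places the problem in a finite-dimensional space of
holomorphic forms, where the Hecke operators at good primes finish the
argument. Thus we never meet Maass forms or the continuous spectrum, and we
need no information about $f_B$ at the bad primes. Weight two needs no
separate treatment. The Jacquet--Langlands theorem enters only through the
definition of $f_B$.

\subsection{Other approaches}
Several ideas below are borrowed. The expansion of a quaternionic theta lift
by orbits is due to Shimizu \cite{Shimizu}, and is the indefinite counterpart
of Eichler's theory of Brandt matrices \cite{Eichler}. Determining the lift
of $f$ from the lift in the opposite direction, by duality, is Watson's
strategy \cite{Watson}. Later treatments of these theta kernels, by
Khayutin--Steiner \cite{KS} and Khayutin--Nelson--Steiner
\cite[App.~A]{KNS}, are also adelic. The functions $u_{p,j}$ of
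\S\ref{sec:cusps} appear in \cite[\S2]{KS} as an orbit of the local Weil
representation; we observe that they can be used in place of that
representation. Identities like \eqref{eq:diff}, which move a derivative from
one variable of a theta kernel to another, are familiar from Kudla--Millson
\cite{KM} and Bruinier--Funke \cite{BF}. The averaging over circles in
\S\ref{sec:mean} is the usual device for point-pair invariants
\cite{Selberg}.

The method of (II) was developed further by Collins \cite{Collins} and Cohen
\cite{Cohen}, still on the basis of the Eisenstein series. Our identity
\eqref{eq:unity} is equivalent, by Mellin inversion, to the case $H(s)=s$ of
the identity behind \cite[Thm.~5.6]{Nelson}. The idea of unfolding against it
is Nelson's; we shorten its derivation and its use.

\section{Background and notation}\label{sec:background}

Write $e(z)=e^{2\pi iz}$. For $z,w$ in the upper half-plane $\HH$, put
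$z=x+iy$ and $v=\Im w$, and let $\mathrm{d}\nu(z)=y^{-2}\dd x\dd y$. Fix an
even integer $k\geq2$. For a real matrix $\alpha$ with positive determinant
and bottom row $(r,s)$, set
$h|_k\alpha(z)=(\det\alpha)^{k/2}(rz+s)^{-k}h(\alpha z)$. Petersson products
are $\langle h_1,h_2\rangle=\int y^k\overline{h_1}h_2\dd\nu$, taken over the
relevant quotient of $\HH$.

\subsection{Eichler orders and their duals}\label{sec:orders}
Let $B\subset M_2(\R)$ be an indefinite quaternion algebra over $\Q$ of
discriminant $D$, and let $R\subset B$ be an Eichler order of squarefree
level $N$ prime to $D$. Put
\[
M=DN,\qquad \Gamma=\Gamma_0(M),\qquad \Gamma'=R\cap\SL_2(\R).
\]
If $D>1$, then $\Gamma'\backslash\HH$ is compact. If $D=1$, we take
$B=M_2(\Q)$ and $\Gamma'=\Gamma_0(N)$, as in \cite{Nelson}.

Let $R^*$ be the dual of $R$ for the pairing
$(\alpha,\beta)=\det(\alpha+\beta)-\det\alpha-\det\beta$. The finite group
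$A=R^*/R$ carries the quadratic form $\det \bmod \Z$, and is the orthogonal
sum of its $p$-primary parts $A_p$ for $p\mid M$. For $d\mid M$, let
$R^{(d)}\subset R^*$ be the preimage of $\bigoplus_{p\mid d}A_p$. It is
stable under left multiplication by $\Gamma'$.

The local description of $R$ (see \cite[Ch.~II]{Vigneras}) gives the
following.
\begin{itemize}
\item If $p\mid N$, then $R_p\cong\mat{\Z_p}{\Z_p}{p\Z_p}{\Z_p}$ has dual
$\mat{\Z_p}{p^{-1}\Z_p}{\Z_p}{\Z_p}$. So $A_p\cong\F_p^2$, with the form
$-st/p$. Put $\eps_p=1$.
\item If $p\mid D$, then $R_p^*=\varpi^{-1}R_p$ for a uniformizer $\varpi$
with $\varpi^2=p$. So $A_p\cong\F_{p^2}$, with the form $-\Nm(t)/p$. Put
$\eps_p=-1$.
\end{itemize}
The norm of $\F_{p^2}$ takes each nonzero value $p+1$ times, and $D$ has an
even number of prime factors. Hence
\begin{equation}\label{eq:gauss}
\sum_{\alpha\in A_p}e(j\det\alpha)=\eps_p\,p\quad(p\nmid j),
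\qquad\qquad \prod_{p\mid M}\eps_p=1.
\end{equation}

\subsection{Hecke operators and newforms}\label{sec:hecke}
For $n$ prime to $M$, the Hecke operator on $S_k(\Gamma')$ is
\[
T_n'h=n^{k/2-1}\sum_{\alpha\in\Gamma'\backslash R,\ \det\alpha=n}h|_k\alpha.
\]
These operators are self-adjoint, and for primes $p\nmid M$ they satisfy
\begin{equation}\label{eq:hecke}
T_n'T_p'=T_{np}'+p^{k-1}T_{n/p}',
\end{equation}
where the last term is omitted if $p\nmid n$. The same holds for the usual
operators $T_n$ on $S_k(\Gamma)$; see \cite[\S\S4.5, 5.3]{Miyake}.

Fix a newform $f=\sum_{n\geq1}a_f(n)e(nz)\in S_k(\Gamma)$ with $a_f(1)=1$.
Its coefficients are real, multiplicative and $O(n^{k/2})$, and
$T_nf=a_f(n)f$. We use two theorems of Atkin and Lehner
\cite[Thms.~1 and 3]{AL}.
\begin{enumerate}
\item[(AL1)] If two elements of $S_k(\Gamma)$ have the same $n$th coefficient
for all $n$ prime to $M$, then their difference is an oldform. In particular,
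they have the same inner product with $f$.
\item[(AL2)] Let $d\mid M$. Then $a_f(d)=\pm d^{k/2-1}$, and
$f|_kW=\mu(d)d^{k/2-1}a_f(d)^{-1}f$ for each
$W\in\mat{d\Z}{\Z}{M\Z}{d\Z}$ of determinant $d$.
\end{enumerate}

To $\tau\in\SL_2(\Z)$ with bottom row $(r,s)$, attach the ratios
$j_p=s/r\in\F_p\cup\{\infty\}$ for $p\mid M$. This identifies
$\Gamma\backslash\SL_2(\Z)$ with $\prod_{p\mid M}\mathbb{P}^1(\F_p)$. Let $d$
be the product of the primes with $j_p\neq\infty$, and let $j\in\Z/d$ reduce
to $j_p$ for each $p\mid d$. We call $(d,j)$ the \emph{type} of $\tau$. Each
pair $(d,j)$ is the type of exactly one coset. Applying (AL2) to
$W=\tau\mat{d}{-j}{0}{1}$ gives
\begin{equation}\label{eq:fcusp}
f|_k\tau(z)=\frac{\mu(d)}{d\,a_f(d)}\,f\Bigl(\frac{z+j}{d}\Bigr).
\end{equation}

\subsection{Jacquet--Langlands correspondents}\label{sec:JL}
Set
\[
E_f=\{h\in S_k(\Gamma'): T_p'h=a_f(p)h\text{ for all primes }p\nmid M\}.
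\]
By \eqref{eq:hecke}, $T_n'$ acts on $E_f$ by $a_f(n)$ for all $n$ prime to
$M$. The Jacquet--Langlands correspondence with multiplicity one
\cite{JL,Casselman} says that $\dim E_f=1$. A \emph{compatibly normalized
correspondent} of $f$ is a generator $f_B$ of $E_f$ with
$\langle f_B,f_B\rangle=\langle f,f\rangle$.

\subsection{Coordinates}
For $\beta=\mat{\beta_1}{\beta_2}{\beta_3}{\beta_4}\in M_2(\R)$, put
\[
X(\beta)=\frac{\beta_1+\beta_4+i(\beta_2-\beta_3)}{2},\qquad
Y(\beta)=\frac{\beta_1-\beta_4+i(\beta_2+\beta_3)}{2}.
\]
Then $\det=|X|^2-|Y|^2$, while $P:=|X|^2+|Y|^2$ is half the sum of the
squares of the entries. Let $\sigma_w=v^{-1/2}\mat{v}{\Re w}{0}{1}$.
Multiplying out, we find that
\begin{equation}\label{eq:ell}
X(\sigma_w^{-1}\beta)=\frac{\ell(w)}{\sqrt v},\quad
Y(\sigma_w^{-1}\beta)=\frac{\ell(\bar w)}{\sqrt v},\quad
\ell(w):=\frac{(\beta_4-i\beta_3)w-(\beta_2-i\beta_1)}{2i}.
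\end{equation}
If $\gamma\in\SL_2(\R)$ has bottom row $(r,s)$, then
$\sigma_{\gamma w}^{-1}\gamma\sigma_w$ is a rotation, and
\begin{equation}\label{eq:equiv}
X(\sigma_{\gamma w}^{-1}\gamma\beta)
=\frac{|rw+s|}{rw+s}\,X(\sigma_w^{-1}\beta),\qquad
P(\sigma_{\gamma w}^{-1}\gamma\beta)=P(\sigma_w^{-1}\beta).
\end{equation}

\section{Explicit formula}

Following \cite[\S3]{Nelson}, define
\[
c_f(d)=\frac{\mu(\gcd(d,N))}{d\,a_f(d)},\qquad
W_k(\xi)=2^{1-k}\sum_{m\geq1}m^k\bigl(m\xi K_{k-1}(m\xi)-K_k(m\xi)\bigr),
\]
and, for a lattice $L\subset M_2(\R)$ and $t>0$,
\[
V_k(L;t)=\sum_{\beta\in L,\ \det\beta=t}
\Bigl(\frac{X(\beta)}{|X(\beta)|}\Bigr)^kW_k(4\pi|X(\beta)|).
\]
For $z_1,z_2\in\HH$ with imaginary parts $y_1,y_2$, Nelson's series is
\begin{equation}\label{eq:Phi}
\Phi(z_1,z_2)=\sum_{n\geq1}a_f(n)\sum_{d\mid M}c_f(d)\,
V_k\bigl(\sigma_{z_1}^{-1}R^{(d)}\sigma_{z_2};n/d\bigr).
\end{equation}

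\begin{theorem}[Nelson]\label{thm:main}
If $f_B$ is a compatibly normalized correspondent of $f$, then
\[
(y_1y_2)^{k/2}\,\overline{f_B(z_1)}f_B(z_2)=\Phi(z_1,z_2)
\qquad\text{for all }z_1,z_2\in\HH.
\]
\end{theorem}

This is the case $\mathcal{B}=\{\langle f,f\rangle^{-1/2}f_B\}$ of the next
statement.

\begin{theorem}\label{thm:kernel}
The series \eqref{eq:Phi} converges absolutely. For any orthonormal basis
$\mathcal{B}$ of $E_f$,
\[
\Phi(z_1,z_2)=\langle f,f\rangle\,(y_1y_2)^{k/2}
\sum_{h\in\mathcal{B}}\overline{h(z_1)}h(z_2).
\]
\end{theorem}

\begin{remark}
The proof of Theorem \ref{thm:kernel} assumes nothing about $\dim E_f$. The
results quoted in \S\ref{sec:JL} serve only to say that the sum over
$\mathcal{B}$ has one term.
\end{remark}

\section{Method}\label{sec:method}

From now on we fix $z_2$, write $w$ for $z_1$, and abbreviate
$\alpha_w=\sigma_w^{-1}\alpha\sigma_{z_2}$. Implied constants may depend on
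$R$, $f$ and $z_2$.

\subsection{Definition of the theta functions}\label{sec:theta}
For $z\in\HH$, define functions on $M_2(\R)$ by
\begin{gather*}
G_z=e(z|X|^2-\bar z|Y|^2)=e(x\det)\,e^{-2\pi yP},\\
\varphi_z=yX^kG_z,\qquad \psi_z=y^2X^{k-1}YG_z.
\end{gather*}
For $d\mid M$, put
\[
\theta_d(z,w)=\frac12\sum_{\alpha\in R^{(d)}}\varphi_z(\alpha_w),\qquad
\eta_d(z,w)=\frac12\sum_{\alpha\in R^{(d)}}\psi_z(\alpha_w),
\]
and write $\theta=\theta_1$, $\eta=\eta_1$. The terms with $\alpha=0$ vanish.
We have
\begin{equation}\label{eq:P}
P(\alpha)\ll P(\sigma_w)P(\alpha_w),\qquad
\sum_{0\neq\alpha\in L}P(\alpha)^{-3}<\infty
\quad\text{for each lattice }L\subset M_2(\R).
\end{equation}
So, for $y$ bounded below, the absolute values of the terms of either theta
series have sum $O(y^2P(\sigma_w)^3)$. Their derivatives likewise grow at
most polynomially in $y$, locally uniformly in $w$.

\begin{lemma}\label{lem:cusps}
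If $\tau\in\SL_2(\Z)$ has type $(d,j)$, then, as functions of $z$,
\[
\theta|_k\tau(z,w)=\frac{\mu(\gcd(d,D))}{d}\,\theta_d(z+j,w).
\]
The same holds for $\eta$ in weight $k-2$. In particular, $\theta$ and $\eta$
transform under $\Gamma$ with weights $k$ and $k-2$.
\end{lemma}

Thus our theta functions grow at most polynomially in the cusps of both
variables. Since cusp forms decay exponentially, we may interchange their
integrals against cusp forms and differentiate under the integral sign.

\subsection{Reduction to three propositions}

\begin{proposition}\label{prop:unfold}
The series \eqref{eq:Phi} converges absolutely, and
$\Phi(w,z_2)=\langle f,\theta(\cdot,w)\rangle$.
\end{proposition}

\begin{proposition}\label{prop:hol}
The function $g$ defined by $\Phi(w,z_2)=v^{k/2}\overline{g(w)}$ lies in
$S_k(\Gamma')$.
\end{proposition}

\begin{proposition}\label{prop:mean}
For $h\in S_k(\Gamma')$, the function
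\[
\Theta h(z)=\int_{\Gamma'\backslash\HH}\theta(z,w)\,v^{k/2}h(w)\dd\nu(w)
\]
lies in $S_k(\Gamma)$. For $n$ prime to $M$, its $n$th Fourier coefficient is
$y_2^{k/2}(T_n'h)(z_2)$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:kernel}, assuming the above]
By Propositions \ref{prop:unfold} and \ref{prop:hol} and Fubini's theorem,
$\langle g,h\rangle=\langle f,\Theta h\rangle$ for all $h\in S_k(\Gamma')$.
Let $p\nmid M$. By Proposition \ref{prop:mean} and \eqref{eq:hecke}, the
forms $\Theta T_p'h$ and $T_p\Theta h$ have the same coefficients at indices
prime to $M$. So (AL1) gives
\[
\langle T_p'g,h\rangle=\langle f,\Theta T_p'h\rangle
=\langle f,T_p\Theta h\rangle=a_f(p)\langle g,h\rangle.
\]
Hence $g\in E_f$. For $h\in E_f$, the forms $\Theta h$ and
$y_2^{k/2}h(z_2)f$ also have the same coefficients at indices prime to $M$,
so $\langle g,h\rangle=y_2^{k/2}h(z_2)\langle f,f\rangle$. Substituting this
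in $\bar g=\sum_{h\in\mathcal{B}}\langle g,h\rangle\bar h$ proves the
theorem.
\end{proof}

\section{Proofs}

\subsection{Expansions at the cusps}\label{sec:cusps}
\begin{proof}[Proof of Lemma \ref{lem:cusps}]
Let $\mathrm{d}X$ be Lebesgue measure on $\CC$. For $a\in\Z_{\geq0}$,
\[
\int_{\CC}X^a\,e\bigl(z|X|^2-2\Re(X\bar Z)\bigr)\,2\dd X
=\frac iz\Bigl(\frac Zz\Bigr)^ae\bigl(-|Z|^2/z\bigr).
\]
This is the Gaussian integral when $a=0$, and follows in general by
differentiating in $\bar Z$. Apply it in $X$, and in $Y$ with $(-\bar z,-Z)$
in place of $(z,Z)$. For the Fourier transform defined by the pairing
$(\,,)$ and its self-dual measure $4\dd X\dd Y$, we get
\[
\widehat{\varphi_z}=z^{-k}\varphi_{-1/z},\qquad
\widehat{\psi_z}=z^{2-k}\psi_{-1/z}.
\]
We continue with $\theta$; the argument for $\eta$ is identical.

For a function $u$ on $A$, put
\[
\theta[u](z)=\frac12\sum_{\alpha\in R^*}u(\alpha)\varphi_z(\alpha_w),\qquad
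\hat u(\beta)=|A|^{-1/2}\sum_{\alpha\in A}u(\alpha)e((\alpha,\beta)).
\]
The map $\alpha\mapsto\alpha_w$ preserves $\det$, and $R$ has covolume
$|A|^{1/2}$. The definition and Poisson summation therefore give,
respectively,
\begin{equation}\label{eq:ST}
\theta[u]|_k\mat1101=\theta[e(\det)u],\qquad
\theta[u]|_k\mat0{-1}10=\theta[\hat u].
\end{equation}
On $A_p$, consider the $p+1$ functions
\[
u_{p,\infty}=\mathbf{1}_{\{0\}},\qquad
u_{p,j}=\eps_p\,p^{-1}e(j\det)\quad(j\in\F_p).
\]
With the Fourier transform on $A_p$ defined as on $A$, they satisfy
\begin{equation}\label{eq:perm}
e(\det)\,u_{p,j}=u_{p,j+1},\qquad \hat u_{p,j}=\eps_p\,u_{p,-1/j}
\qquad(j\in\mathbb{P}^1(\F_p)).
\end{equation}
The first relation is clear. For $j\in\{0,\infty\}$, the second is
orthogonality of characters. For other $j$, it follows from \eqref{eq:gauss}
on completing the square: if $jj'\equiv1\bmod p$, then
\[
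j\det\alpha+(\alpha,\beta)\equiv j\det(\alpha+j'\beta)-j'\det\beta\pmod{\Z}.
\]

For $\tau\in\SL_2(\Z)$ with ratios $(j_p)$, put
$u_\tau=\bigotimes_{p\mid M}u_{p,j_p}$. Multiplying $\tau$ on the right by
the two matrices in \eqref{eq:ST} replaces each $j_p$ by $j_p+1$ and by
$-1/j_p$, respectively. Since $\prod\eps_p=1$, we see from \eqref{eq:ST} and
\eqref{eq:perm} that $\theta[u_\tau]|_k\gamma=\theta[u_{\tau\gamma}]$ for
these two generators $\gamma$, and hence for all $\gamma\in\SL_2(\Z)$. As
$\theta=\theta[u_1]$, we get $\theta|_k\tau=\theta[u_\tau]$. Finally, if
$\tau$ has type $(d,j)$, then $u_\tau$ is
$\mu(\gcd(d,D))d^{-1}e(j\det)$ times the indicator function of $R^{(d)}$.
\end{proof}

\subsection{Unfolding the inner product}
\begin{proof}[Proof of Proposition \ref{prop:unfold}]
The binary form $Q(r,s)=|rz+s|^2/y$ has determinant one, so Poisson summation
gives $\sum_{\Z^2}e^{-\pi tQ}=t^{-1}\sum_{\Z^2}e^{-\pi Q/t}$ for $t>0$.
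Differentiating at $t=1$, we get $\sum_{\Z^2}(2\pi Q-1)e^{-\pi Q}=0$.
Separate the origin, and write each other vector as a multiple of a primitive
one. With $\Gamma_\infty$ the stabilizer of $\infty$ in $\SL_2(\Z)$, the
result is
\begin{equation}\label{eq:unity}
1=\sum_{\gamma\in\Gamma_\infty\backslash\SL_2(\Z)}\chi(\Im\gamma z),\qquad
\chi(y):=2\sum_{m\geq1}\Bigl(\frac{2\pi m^2}{y}-1\Bigr)e^{-\pi m^2/y}.
\end{equation}
On the standard fundamental domain, the absolute values of the terms have sum
$\ll\sum_{\Z^2\setminus\{0\}}Q^{-2}\ll y^2$.

By \eqref{eq:fcusp} and Lemma \ref{lem:cusps}, the sum of the translates of
$y^k\bar f\theta$ over $\Gamma\backslash\SL_2(\Z)$ is
\[
F(z)=y^k\sum_{d\mid M}\frac{c_f(d)}{d}\sum_{j\in\Z/d}
\overline{f\Bigl(\frac{z+j}{d}\Bigr)}\,\theta_d(z+j,w).
\]
This function is $\SL_2(\Z)$-invariant and decays exponentially. We may
therefore multiply it by \eqref{eq:unity} and unfold:
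\[
\langle f,\theta(\cdot,w)\rangle=\int_{\SL_2(\Z)\backslash\HH}F\dd\nu
=\int_0^\infty\chi(y)\int_0^1F(x+iy)\dd x\,\frac{\mathrm{d}y}{y^2}.
\]
The sum over $j$ and the integral over $x$ combine into an integral over
$[0,d]$. Since $P+\det=2|X|^2$, we obtain, with $X=X(\alpha_w)$,
\[
\int_0^1F(x+iy)\dd x=\sum_{n\geq1}a_f(n)\sum_{d\mid M}c_f(d)
\sum_{\substack{\alpha\in R^{(d)}\\ \det\alpha=n/d}}
\frac{y^{k+1}}{2}X^ke^{-4\pi|X|^2y}.
\]
The integral representation of the Bessel function \cite[3.471.9]{GR} reads
\[
\int_0^\infty y^{s}e^{-4\pi|X|^2y-\pi m^2/y}\,\frac{\mathrm{d}y}{y}
=2\Bigl(\frac{m}{2|X|}\Bigr)^{s}K_s(4\pi m|X|).
\]
Using it with $s=k-1$ and $s=k$, we find that
\[
\int_0^\infty\chi(y)\,\frac{y^{k+1}}{2}X^ke^{-4\pi|X|^2y}\,
\frac{\mathrm{d}y}{y^2}=\Bigl(\frac{X}{|X|}\Bigr)^kW_k(4\pi|X|).
\]
Termwise integration thus yields \eqref{eq:Phi}.

To justify it, note that $1/M\leq n/d\leq|X|^2\leq P(\alpha_w)\leq2|X|^2$ in
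each term. Also $a_f(n)\ll n^{k/2}$, and $K_s(\xi)\ll e^{-\xi}$ for $\xi$
bounded below. Hence, uniformly in $w$,
\begin{equation}\label{eq:term}
\text{the term of \eqref{eq:Phi} indexed by $\alpha$ is }
O\bigl(P(\alpha_w)^{-7}\bigr).
\end{equation}
This remains true if the differences in $\chi$ and $W_k$ are replaced by
sums. By \eqref{eq:P}, everything converges absolutely.
\end{proof}

\subsection{Holomorphy}
\begin{proof}[Proof of Proposition \ref{prop:hol}]
Evaluate $X,Y,P,G_z,\varphi_z,\psi_z$ at $\sigma_w^{-1}\beta$, with $\beta$
fixed. By \eqref{eq:ell}, we have $v^{-k/2}X^k=(\ell(w)/v)^k$ and
$P=2|\ell(w)|^2/v-\det\beta$. Since $\ell$ has degree at most one,
\[
2i\,\partial_w\frac{\ell(w)}{v}=-\frac{\ell(\bar w)}{v^2}=-\frac{Y}{v^{3/2}},
\qquad 2i\,\partial_wP=-\frac{2\bar XY}{v}.
\]
Put $\delta=2i\,\partial_z+(k-2)/y$. The last display and the relation
$2i\,\partial_zG_z=-4\pi|X|^2G_z$ give the two equalities
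\begin{equation}\label{eq:diff}
-2i\,v^{k/2+1}\partial_w\bigl(v^{-k/2}\varphi_z\bigr)
=y\,(k-4\pi y|X|^2)X^{k-1}YG_z=\delta\psi_z.
\end{equation}
Sum over $\beta\in R\sigma_{z_2}$ and pair with $f$. By Proposition
\ref{prop:unfold},
\[
-2i\,v^{k/2+1}\partial_w\bar g=\langle f,\delta\eta\rangle
=-\int_{\Gamma\backslash\HH}
\mathrm{d}\bigl(y^{k-2}\bar f\eta\dd\bar z\bigr).
\]
By Lemma \ref{lem:cusps}, the one-form in parentheses is $\Gamma$-invariant
and decays exponentially at the cusps. The integral vanishes by Stokes'
theorem, so $g$ is holomorphic.

For $\gamma\in\SL_2(\R)$, \eqref{eq:equiv} shows that
$v^{k/2}\overline{g|_k\gamma(w)}$ is the series \eqref{eq:Phi} with each
$R^{(d)}$ replaced by $\gamma^{-1}R^{(d)}$. Thus $g|_k\gamma=g$ for
$\gamma\in\Gamma'$, which completes the proof if $D>1$.

If $D=1$, fix $\gamma\in\SL_2(\Z)$, and let $v\to\infty$ with $\Re w$
bounded. The bottom row of an invertible $\alpha\in\gamma^{-1}R^{(d)}$ is a
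nonzero rational vector with bounded denominators, so $P(\alpha_w)\gg v$.
Then \eqref{eq:P} gives $P(\alpha)\ll vP(\alpha_w)\ll P(\alpha_w)^2$. The
bound \eqref{eq:term} applies equally to these lattices, and is now
$O(v^{-1}P(\alpha)^{-3})$. So $g|_k\gamma(w)\to0$, and $g$ is a cusp form.
\end{proof}

\subsection{The mean value property}\label{sec:mean}
\begin{proof}[Proof of Proposition \ref{prop:mean}]
Define $\Theta_dh$ like $\Theta h$, with $\theta_d$ in place of $\theta$. We
claim that
\begin{equation}\label{eq:lift}
\Theta_dh(z)=y_2^{k/2}
\sum_{\substack{\alpha\in\Gamma'\backslash R^{(d)}\\ \det\alpha>0}}
(\det\alpha)^{k/2-1}\,(h|_k\alpha)(z_2)\,e(z\det\alpha).
\end{equation}
This suffices. Indeed, the right side is holomorphic in $z$ and tends to zero
as $y\to\infty$, so $\Theta h\in S_k(\Gamma)$ by Lemma \ref{lem:cusps}. The
case $d=1$ gives the coefficients.

To prove the claim, split $R^{(d)}$ into orbits $\Gamma'\alpha$. The bounds
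of \S\ref{sec:theta} give absolute convergence. By \eqref{eq:equiv}, the
quantity $\varphi_z(\alpha_w)v^{k/2}h(w)$ is unchanged under
$(\alpha,w)\mapsto(\gamma\alpha,\gamma w)$ for $\gamma\in\Gamma'$, so we may
unfold each orbit.

Suppose first that $t=\det\alpha\neq0$. Then $\alpha$ has trivial stabilizer,
and $-1\in\Gamma'$ cancels the factor $\frac12$ in $\theta_d$. With $\ell$
attached to $\beta=\alpha\sigma_{z_2}$ as in \eqref{eq:ell}, the orbit
contributes
\[
I=y\,e(tx)\int_{\HH}\ell(w)^kh(w)\,e^{-2\pi yP(\alpha_w)}\dd\nu(w).
\]
Put $J=\beta_3i+\beta_4$ and $\zeta=(\beta_1i+\beta_2)/J$. Then
$\Im\zeta=t/|J|^2$ and $\ell(w)=\bar J(w-\bar\zeta)/(2i)$. Let $w_0$ be
whichever of $\zeta,\bar\zeta$ lies in $\HH$, and let $\rho$ be the
hyperbolic distance from $w$ to $w_0$. By \eqref{eq:ell},
\[
P(\alpha_w)=|t|\,\frac{|w-w_0|^2+|w-\bar w_0|^2}{4v\Im w_0}=|t|\cosh\rho.
\]
The holomorphic function $\ell^kh$ has mean value $\ell(w_0)^kh(w_0)$ on each
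hyperbolic circle about $w_0$, as one sees in the disc model centered there.
Therefore
\begin{align*}
I&=y\,e(tx)\,\ell(w_0)^kh(w_0)\int_0^\infty
e^{-2\pi y|t|\cosh\rho}\,2\pi\sinh\rho\dd\rho\\
&=|t|^{-1}\ell(w_0)^kh(w_0)\,e(tx)\,e^{-2\pi|t|y}.
\end{align*}
If $t<0$, then $w_0=\bar\zeta$ is the zero of $\ell$, and $I=0$. If $t>0$,
then $w_0=\zeta$ and $\ell(\zeta)=t/J$, so
\[
I=t^{k/2-1}(h|_k\beta)(i)\,e(tz)
=y_2^{k/2}\,t^{k/2-1}(h|_k\alpha)(z_2)\,e(tz).
\]
This is the term indexed by $\alpha$ in \eqref{eq:lift}.

Suppose finally that $\alpha\neq0$ and $\det\alpha=0$, which forces $D=1$.
Choose $\gamma\in\SL_2(\Z)$ so that $\alpha'=\gamma^{-1}\alpha$ has bottom
row zero. The stabilizer of $\alpha'$ in $\gamma^{-1}\Gamma'\gamma$ is
generated by $\mat1m01$, where $m$ is the width of the cusp $\gamma\infty$.
By \eqref{eq:equiv}, the orbit contributes a constant multiple of
\[
\int_{0\leq\Re w<m}\varphi_z(\alpha'_w)\,v^{k/2}(h|_k\gamma)(w)\dd\nu(w).
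\]
The matrix $\alpha'_w$ does not depend on $\Re w$, and $h|_k\gamma$ has no
constant term. So this integral is zero, and \eqref{eq:lift} follows.
\end{proof}

\end{document}
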